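\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WM}{W_{\mathcal{M}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{The regularity threshold for stochastic second grade fluids}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Stochastic second grade fluids in a bounded plane domain with the Navier-slip boundary condition are known to be globally well-posed for initial velocities in $H^3$ and forces in $H^1$. We show that the integrability in this result can be lowered to the endpoint, while the number of derivatives cannot be lowered at all. Existence, uniqueness and stability hold, without moment assumptions, when the initial potential vorticity and the curl of the force are finite measures. On the other hand, there is a force in $L^p(0,T;H^{1-\sigma})$, for all $p<\infty$ and $\sigma>0$, which drives the fluid from rest to a blow-up of its $H^2$ norm at time $T$.
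\end{abstract}

\section{Introduction}

This article concerns the regularity of the data that is needed for the global solvability of the equations of second grade fluids. For these non-Newtonian fluids the stress is
\[
\mathbb{T}=-\pi\mathbb{I}+\nu A_1+\alpha(A_2-A_1^2),
\]
where $A_1,A_2$ are Rivlin-Ericksen tensors, $\nu>0$ is the viscosity and $\alpha>0$ measures the elastic response. Under a body force $U$ and a multiplicative white noise, the velocity $Y$ in a bounded domain $\OO\subset\RR^2$ obeys
\begin{equation}\label{eq}
d\upsilon(Y)=\bigl(\nu\Delta Y-\curl\upsilon(Y)\times Y-\nabla\pi+U\bigr)dt+G(t,Y)\,dW_t,\qquad \dv Y=0,
\end{equation}
with $\upsilon(Y)=Y-\alpha\Delta Y$ and $Y(0)=Y_0$. On the boundary $\Gamma$ we impose the Navier-slip condition
\begin{equation}\label{bc}
Y\cdot\mathrm{n}=0,\qquad [2(\mathrm{n}\cdot DY)+\gamma Y]\cdot\tau=0 .
\end{equation}
Here $\mathrm n$ and $\tau$ are the unit normal and tangent, $DY$ is the symmetric gradient and $\gamma>0$. The scalar $q(Y)=\curl\upsilon(Y)$ is called the potential vorticity.

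The deterministic theory in $H^3$ goes back to \cite{CO} for the Dirichlet condition and to \cite{BR} for slip without friction. Strong stochastic solutions in $H^3$ were obtained in \cite{RS} for the Dirichlet condition (see \cite{SZZ} for L\'evy noise). Chemetov and Cipriano \cite{CC} solved \eqref{eq}-\eqref{bc} for $Y_0\in H^3$ and $U(t)\in H^1$, under fourth moment assumptions. Less integrable data have been treated in the absence of noise. Solutions in $W^{3,r}$, $r>1$, were constructed in \cite{PR} on the torus and in \cite{BI} with the Dirichlet condition. For $\nu=0$ and a potential vorticity that is a measure, we refer to \cite{OS} for existence and uniqueness in the plane, and to \cite{BILN} for existence in the half-plane. All these results involve three derivatives of the velocity.

We prove two complementary results. The first one (Theorems \ref{main} and \ref{stab}) gives the well-posedness of \eqref{eq}-\eqref{bc}, with the noise of \cite{CC}, as soon as $q(Y_0)$ is a finite measure and the total variation of $\curl U$ is integrable in time. Point vortices and vortex sheets are allowed, and the velocity need not be Lipschitz or belong to $H^2$. The proof adapts the argument of Yudovich \cite{Y} to the $H^1$ energy.

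The second one (Theorem \ref{blow}) shows that the theorem of \cite{CC} becomes false if the pair $(H^3,H^1)$ is replaced by $(H^s,H^{s-2})$, for every $2\le s<3$. We are not aware of an earlier finite-time blow-up result for two-dimensional second grade fluids. The singularity is a sequence of nested dipoles, each of which produces the next one by unmixing a finely oscillating potential vorticity. The use of a rough force to sustain a cascade of separated scales follows C\'ordoba and Mart\'inez-Zoroa \cite{CM}. Our building block is a fourth order analogue of the Lamb-Chaplygin dipole, which served as a building block for the Euler equations in \cite{BCK}. The mixing uses the strong twist near a separatrix \cite{Ch} and shears with random phases \cite{P}. The contraction of negative Sobolev norms on average, which underlies Lemma \ref{mix}, is an idea from \cite{BFP,DD}.

The article is organized as follows. Section 2 fixes the notation, and Section 3 contains the estimates of the nonlinear term. Existence is proved in Section 4 and stability in Section 5. The blow-up is constructed in Section 6.

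\section{Functional setting and notations}

The domain $\OO$ is bounded, smooth and simply connected. We write $(\cdot,\cdot)$ for the product of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\kappa=\nu/\alpha$. As in \cite{CC}, let
\begin{gather*}
V=\{y\in H^1(\OO):\ \dv y=0,\ y\cdot\mathrm n=0\text{ on }\Gamma\},\\
W=\{y\in V\cap H^2(\OO):\ y\text{ satisfies \eqref{bc}}\},\qquad \widetilde W=W\cap H^3(\OO),\\
\mathfrak a(y,z)=2(Dy,Dz)+\gamma\int_\Gamma y\cdot z,\qquad (y,z)_V=(y,z)+\alpha\,\mathfrak a(y,z).
\end{gather*}
By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$ norm. We also set $\mathcal V=V\cap W^{1,4}(\OO)$.

Since $V=\nabla^\perp(H^2\cap H^1_0)$, each $q$ in the dual of $H^2\cap H_0^1$ determines a field $\mathbb Kq\in V$ through
\begin{equation}\label{K}
(\mathbb Kq,\nabla^\perp\varphi)_V=-\langle q,\varphi\rangle,\qquad \varphi\in H^2\cap H^1_0 .
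\end{equation}
Let $\MM$ be the space of finite signed measures on $\OO$. Our phase space is
\[
\WM=\mathbb K\MM,\qquad \|y\|_{\WM}=\|q(y)\|_\MM .
\]
For $y$ in $\WM$ or in $W$, the nonlinear term $\curl\upsilon(y)\times y=q(y)y^\perp$ is understood as
\[
\langle\BB(y),\phi\rangle=\langle q(y),y^\perp\cdot\phi\rangle,\qquad\phi\in\mathcal V .
\]
This makes sense: $y\in\mathcal V$ by Lemma \ref{ell} below, and both fields are tangent to $\Gamma$, so that $y^\perp\cdot\phi\in W_0^{1,4}$.

The process $W_t$ is an $\RR^m$-valued Wiener process on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ with the usual conditions. We keep the hypothesis of \cite{CC} on the measurable map $G:[0,T]\times V\to V^m$:
\begin{equation}\label{G}
\|G(t,y)-G(t,z)\|_V\le C\|y-z\|_V,\qquad\|G(t,y)\|_V\le C(1+\|y\|_V).
\end{equation}
The data are called \emph{admissible} if $Y_0$ is an $\mathcal F_0$-measurable $V$-valued variable, $U$ is progressively measurable with paths in $L^1(0,T;L^{4/3}(\OO))$, and
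\[
\DD=\|Y_0\|_{\WM}+\int_0^T\|\curl U\|_\MM\,dt<\infty\qquad\text{a.s.}
\]
Then $(U,\phi)=(\widetilde U,\phi)_V$ for $\phi\in V$, where $\widetilde U=\mathbb K\curl U$. For $1\le r\le2$ we put
\[
\DD_r=\|q(Y_0)\|_r+\int_0^T\|\curl U\|_r\,dt\in[0,\infty].
\]

\section{Preliminary results}

For $q\in L^2$, Lemmas 3.1 and 3.2 of \cite{CC} show that $y=\mathbb Kq$ belongs to $\widetilde W$ and that $\omega=\curl y$ solves
\begin{equation}\label{om}
\omega-\alpha\Delta\omega=q\ \text{ in }\OO,\qquad\omega=(2k_\Gamma-\gamma)\,y\cdot\tau\ \text{ on }\Gamma,
\end{equation}
where $k_\Gamma$ is the curvature. By the regularity theory of the Dirichlet problem, $\mathbb K$ preserves smoothness, and it is an isomorphism from $H^{-1}$ onto $W$ and from $L^r$ onto $W\cap W^{3,r}$, $1<r\le2$.

We regularize measures by the Dirichlet heat semigroup. The functions $e^{\Delta/n}q$ are smooth, their $L^1$ norms do not exceed $\|q\|_\MM$, and $\mathbb Ke^{\Delta/n}q\to\mathbb Kq$ in $V$.

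\begin{lemma}\label{ell}
Let $p\ge8$ and $r=2p/(p+1)$. For $y\in\WM$, with $C$ independent of $p$,
\[
\|y\|_p\le C\sqrt p\,\|y\|_V,\qquad\|y\|_{W^{2,r}}\le C\sqrt p\,\|y\|_{\WM},\qquad\|y\|_{W^{1,p}}\le Cp\,\|y\|_{\WM}.
\]
\end{lemma}

\textbf{Proof.} We may assume that $q=q(y)$ is smooth. The $L^r$ norm of $|x|^{-1}$ on a fixed disc is at most $C\sqrt p$. Since $1+1/p=2/r$, an extension operator and Young's inequality give $\|f\|_p\le C\sqrt p\,\|f\|_{W^{1,r}}$. This yields the first estimate and reduces the third one to the second.

In \eqref{om} write $\omega=\omega_1+\omega_2$, where $\omega_1$ has source $q$ and vanishes on $\Gamma$. The gradient of the Green function is bounded by $C|x-x'|^{-1}$, hence $\|\omega_1\|_{W^{1,r}}\le C\sqrt p\,\|q\|_1$. Moreover $\|\omega_2\|_{H^1}\le C\|y\|_V\le C\|q\|_1$ by \eqref{K}. Finally, $\|y\|_{W^{2,r}}\le C\|\omega\|_{W^{1,r}}$ uniformly for $r\in[16/9,2]$. \fin

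The embeddings $\WM\subset\mathcal V$ and $\MM\subset W^{-1,4/3}$ are therefore compact. Consequently, if $y_n$ is bounded in $\WM$ and $y_n\to y$ in $V$, then
\begin{equation}\label{closed}
\|y\|_{\WM}\le\liminf\|y_n\|_{\WM},\qquad y_n\to y\ \text{ in }\mathcal V,\qquad\BB(y_n)\to\BB(y)\ \text{ in }\mathcal V^* .
\end{equation}
Fix $C_1$ such that $\|y\|_V^2\le e^{-8}C_1\|y\|^2_{\WM}$.

\begin{lemma}\label{nl}
Let $y=y_1-y_2$. If $\|y_1\|_{\WM}+\|y_2\|_{\WM}\le R$, then
\begin{equation}\label{log}
|\langle\BB(y_1)-\BB(y_2),y\rangle|\le CR\,\|y\|_V^2\log\frac{C_1R^2}{\|y\|_V^2}.
\end{equation}
If $y_1\in W$ and $y_2\in\widetilde W$, the left-hand side is at most $C\|y_2\|_{H^3}\|y\|_V^2$.
\end{lemma}

\textbf{Proof.} By regularization we may assume that the fields are smooth. Put $z=y_2$. We have $y_1^\perp\cdot y=z^\perp\cdot y$ and $\nabla^\perp(z^\perp\cdot y)=z\cdot\nabla y-y\cdot\nabla z$. Thus \eqref{K} gives
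\[
I:=\langle\BB(y_1)-\BB(y_2),y\rangle=-(y,\,z\cdot\nabla y-y\cdot\nabla z)_V .
\]
The integrals of $z\cdot\nabla|y|^2$ and $z\cdot\nabla|Dy|^2$ vanish. On $\Gamma$ write $y=a\tau$ and $z=b\tau$. The boundary integral is $\int_\Gamma a(ba'-ab')=-\frac32\int_\Gamma a^2b'$, and $|b'|\le|\nabla z|$. Using the trace embedding $W^{1,1}(\OO)\subset L^1(\Gamma)$, we obtain
\[
|I|\le C\int_\OO\bigl(|\nabla z|\,h^2+|\nabla^2z|\,|y|\,h\bigr),\qquad h=|y|+|\nabla y| .
\]
The last assertion follows from $H^2\subset L^\infty$ and $H^1\subset L^4$. For \eqref{log}, H\"older's inequality and Lemma \ref{ell} give
\[
|I|\le C\|\nabla z\|_p\|h\|_2^{2-4/p}\|h\|_4^{4/p}+C\|\nabla^2z\|_r\|y\|_p\|h\|_2^{1-6/p}\|h\|_4^{6/p}
\le CpR\,\|y\|_V^2\Bigl(\frac{C_1R^2}{\|y\|_V^2}\Bigr)^{3/p},
\]
and we choose $p=\log(C_1R^2/\|y\|_V^2)\ge8$. \fin

\section{Existence of strong solution}

\begin{definition}
A strong solution of \eqref{eq}-\eqref{bc} is an adapted process $Y$ whose paths are continuous in $V$ and bounded in $\WM$, and which satisfies, a.s., for all $t\in[0,T]$ and $\phi\in\mathcal V$,
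\begin{equation}\label{weak}
(Y(t)-Y_0,\phi)_V=\int_0^t\bigl[(U,\phi)-\nu\mathfrak a(Y,\phi)-\langle\BB(Y),\phi\rangle\bigr]ds+\int_0^t(G(s,Y),\phi)\,dW_s .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
For all admissible data there is a unique strong solution. For $2\le p<\infty$,
\[
\EE\sup_{t\le T}\|Y(t)\|_{\WM}^p\le C_p(1+\EE\DD^p).
\]
If $\DD_r<\infty$ a.s. for some $1<r\le2$, then the paths of $Y$ are bounded in $W^{3,r}$, and
\[
\EE\sup_{t\le T}\|Y(t)\|_{W^{3,r}}^p\le C_{p,r}(1+\EE\DD_r^p).
\]
\end{theorem}

We call the data \emph{regular} if $\dv U=0$, $Y_0\in\widetilde W$ and $\|Y_0\|_{H^3}+\sup_t\|U\|_{H^1}$ is bounded on $\Omega$. For such data, Theorem 4.2 of \cite{CC} provides an adapted solution of \eqref{weak} in $L^2(\Omega;L^\infty(0,T;\widetilde W))$. By the equation, it has a version that is continuous in $V$. These solutions will be our approximations.

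\begin{lemma}\label{apriori}
For regular data, $1\le r\le2$ and $2\le p<\infty$,
\[
\EE\sup_{t\le T}\|q(Y(t))\|_r^p\le C_p(1+\EE\DD_r^p).
\]
\end{lemma}

\textbf{Proof.} We apply It\^o's formula to $\|Y\|_V^p$. The nonlinear term vanishes, and the force contributes at most $C_p\DD\sup_t\|Y\|_V^{p-1}$. After localization, \eqref{G} and the inequalities of Burkholder-Davis-Gundy, Young and Gronwall give
\begin{equation}\label{energy}
\EE\sup_{t\le T}\|Y(t)\|_V^p\le C_p(1+\EE\DD^p).
\end{equation}
The function $q=q(Y)$ satisfies, in $H^{-1}$,
\begin{equation}\label{vort}
dq+\bigl(\dv(qY)+\kappa q\bigr)dt=(\kappa\curl Y+\curl U)\,dt+\curl G(t,Y)\,dW_t .
\end{equation}
The flow $X_t$ of $Y$ is adapted, bi-Lipschitz and area preserving. For $\varphi\in C_c^\infty(\OO)$, the function $\varphi_t=\varphi\circ X_t^{-1}$ is Lipschitz in $(t,x)$, vanishes near $\Gamma$ and solves $\partial_t\varphi_t+Y\cdot\nabla\varphi_t=0$. Let $P_n$ be the spectral projections of the Dirichlet Laplacian, which converge strongly in $L^2$ and in $H_0^1$. Apply the product rule to $e^{\kappa t}(q,P_n\varphi_t)$ and let $n\to\infty$. The transport terms cancel, and we get the identity in $L^2$
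\[
e^{\kappa t}q(t)\circ X_t=q(0)+\int_0^te^{\kappa s}(\kappa\curl Y+\curl U)\circ X_s\,ds+\int_0^te^{\kappa s}\curl G(s,Y)\circ X_s\,dW_s .
\]
Composition with $X_s$ preserves the Lebesgue norms, and $L^2\subset L^r$. We conclude by the Burkholder-Davis-Gundy inequality in $L^2$, \eqref{G} and \eqref{energy}. \fin

\textbf{Proof of Theorem \ref{main}.} We use Theorem \ref{stab}, whose proof is independent of this section and which gives uniqueness.

\textit{Step 1. The case where $\DD$ is bounded on $\Omega$.} With $\Delta^{-1}$ the inverse Dirichlet Laplacian, the data
\[
Y_0^n=\mathbb Ke^{\Delta/n}q(Y_0),\qquad U^n=1_{\{\|\curl U\|_\MM\le n\}}\nabla^\perp\Delta^{-1}e^{\Delta/n}\curl U
\]
are regular and satisfy $\DD_1^n\le\DD$, $\DD^n_r\le\DD_r$. By dominated convergence,
\[
\EE\Bigl(\|Y_0^n-Y_0\|_V+\int_0^T\|\widetilde U^n-\widetilde U\|_V\,dt\Bigr)\to0 .
\]
Lemma \ref{apriori} gives $P(\sup_t\|Y^n\|_{\WM}>R/2)\le CR^{-2}$ for the corresponding solutions. Hence, by Theorem \ref{stab} with the stopping time \eqref{stop}, $Y^n$ is a Cauchy sequence in probability in $C([0,T];V)$.

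Along a subsequence, $Y^n$ and the stochastic integrals in \eqref{weak} converge uniformly in time, a.s. By Fatou's lemma, $\liminf_n\sup_t\|Y^n\|_{\WM}<\infty$ a.s. For almost every sample we can thus use \eqref{closed} along a further subsequence, and the limit $Y$ satisfies \eqref{weak}. Both estimates follow from Lemma \ref{apriori}, lower semicontinuity and Fatou's lemma.

\textit{Step 2. General data.} Let $\theta_N$ be the infimum of the times at which $\|Y_0\|_{\WM}+\int_0^t\|\curl U\|_\MM\,ds>N$, with $\inf\emptyset=\infty$. Step 1 gives a solution $Y^{(N)}$ for the data $1_{\{\theta_N>0\}}Y_0$ and $1_{\{t<\theta_N\}}U$. By Theorem \ref{stab}, $Y^{(N)}=Y^{(N')}$ for $t<\theta_N$ and $N'>N$. Almost surely $\theta_N=\infty$ for large $N$, so these processes define a strong solution. The same localization with $\DD_r$ in place of $\DD$ gives the boundedness of the paths in $W^{3,r}$. The estimates follow from Fatou's lemma. \fin

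\section{Stability result for solutions}

Let $Y_1,Y_2$ be strong solutions with admissible data $(Y_{i,0},U_i)$. By \eqref{closed}, the norm of $\WM$ is lower semicontinuous on $V$, so that
\begin{equation}\label{stop}
\theta^R=\inf\{t:\ \|Y_1(t)\|_{\WM}+\|Y_2(t)\|_{\WM}>R\}\wedge T
\end{equation}
is a stopping time. Almost surely it equals $T$ for large $R$.

\begin{theorem}\label{stab}
Let $R\ge1$, let $\theta\le\theta^R$ be a stopping time, and set
\[
\mathfrak d=\EE\Bigl(1_{\{\theta>0\}}\|Y_{1,0}-Y_{2,0}\|_V+\int_0^\theta\|\widetilde U_1-\widetilde U_2\|_V\,dt\Bigr).
\]
Then
\[
\EE\Bigl(1_{\{\theta>0\}}\sup_{t\le\theta}\|Y_1(t)-Y_2(t)\|_V^2\Bigr)\le C_R\,\mathfrak d^{\frac12\exp(-CRT)} .
\]
\end{theorem}

\textbf{Proof.} The paths of $y=Y_1-Y_2$ are bounded in $\mathcal V$, its drift is integrable in $\mathcal V^*$, and its martingale part takes values in $V$. These are the hypotheses of the It\^o formula of \cite{GK} for $\|y\|_V^2$ in the triple $\mathcal V\subset V\subset\mathcal V^*$. Put $L=C_1R^2$ and $Z(t)=1_{\{\theta>0\}}\|y(t\wedge\theta)\|_V^2$, so that $Z\le e^{-8}L$. By \eqref{G} and \eqref{log},
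\begin{equation}\label{Z}
Z(t)\le Z(0)+CR\int_0^\theta\|\widetilde U_1-\widetilde U_2\|_V\,ds+CR\int_0^tZ\log\frac LZ\,ds+M_t,
\end{equation}
where $M$ is a martingale with $\langle M\rangle_T\le C\int_0^TZ^2ds$. Since $Z$ is bounded, we may assume that $\mathfrak d$ is small. The function $z\log(L/z)$ is concave, and it increases on $(0,L/e)$. Jensen's inequality and Osgood's lemma give
\[
\EE Z(t)\le L\,(CR\,\mathfrak d/L)^{\exp(-CRt)} .
\]
We now take the supremum in \eqref{Z}. By $Z\log(L/Z)\le\sqrt{LZ}$ and the Burkholder-Davis-Gundy inequality, $\EE\sup_tZ\le C_R(\mathfrak d+\sup_t(\EE Z(t))^{1/2})$. \fin

\section{Blow-up below $H^3$}

\begin{theorem}\label{blow}
Let $G=0$, $Y_0=0$ and $T>0$. There is a deterministic divergence free force with
\[
U\in L^p(0,T;H^{1-\sigma}(\OO))\qquad\text{for all }p<\infty,\ \sigma>0,
\]
and $U\in L^\infty(0,T';H^1(\OO))$ for all $T'<T$, whose solution $Y\in L^\infty_{loc}([0,T);\widetilde W)$ is supported in a fixed compact subset of $\OO$ and satisfies
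\[
\lim_{t\to T}\|Y(t)\|_{H^2}=\lim_{t\to T}\|\curl Y(t)\|_\infty=\infty .
\]
For these data, \eqref{weak} has no solution in $L^\infty(0,T;W)$.
\end{theorem}

Thus global solvability in $H^s$, with forces in $L^p(0,T;H^{s-2})$, fails for every $2\le s<3$. The roughness is carried by the force. We do not decide whether an initial velocity in $H^s$, $s<3$, can blow up when $U=0$.

From now on $r$ is a radius, $B_r$ is the disc centered at $0$, and $\|\cdot\|_{-s}$ is the norm of $H^{-s}(\RR^2)$. We take $s_0=9/10$ and $0<\sigma<1/2$, and fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. We first work in the plane with the principal part of \eqref{vort},
\begin{equation}\label{model}
\partial_tq+\KK q\cdot\nabla q=F,\qquad\KK q=\nabla^\perp\mathcal E*q,\qquad\mathcal E(x)=\tfrac1{8\pi}|x|^2\log|x| ,
\end{equation}
where $\mathcal E$ is the fundamental solution of $\Delta^2$. This equation is reversible, and we build the solution backward from the singularity. The task is then to make a dipole erase a much smaller and stronger one, quickly and with a small $F$.

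Two elementary facts will be used. First, elliptic regularity and Sobolev's embedding give, for $f$ supported in $B_3$,
\begin{equation}\label{Kest}
\|\mathcal E*f\|_{C^2(B_5)}\le C\|f\|_{-s_0},\qquad\|\mathcal E*f\|_{C^1(B_5)}+\|\mathcal E*f\|_{W^{2,4}(B_5)}\le C\|f\|_{-3/2}.
\end{equation}
Second, let $f$ be supported in $B_R$, and let $\Xi$ be an area preserving diffeomorphism with $|\nabla\Xi|\le\Lambda$ on $B_{R+1}$. Then, with an absolute constant $C_0$,
\begin{equation}\label{comp}
\|f\circ\Xi^{-1}\|_{-s}\le C_0\Lambda\|f\|_{-s},\qquad0\le s\le1 .
\end{equation}
Indeed, composition with $\Xi$ followed by a cutoff to $B_{R+1}$ is bounded on $L^2$ and on $H^1$, and \eqref{comp} follows by interpolation and duality.

\begin{lemma}\label{dip}
There are $k>0$, $b_0\in\RR^2$ and $\Psi\in W^{5,\infty}_{loc}(\RR^2)$ such that
\[
Q:=\Delta^2\Psi=k^4\Psi1_{B_1},\qquad v:=\nabla^\perp\Psi=\KK Q+b_0,\qquad v\cdot\nabla Q=0 .
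\]
In $\overline B_1$ we have $\Psi=x_1w(|x|)$, where $w$ is smooth and even, $w'<0$ on $(0,1]$ and $w(1)=0$.
\end{lemma}

\textbf{Proof.} Let $J_l,I_l$ be the Bessel functions. The function $J_0I_1+I_0J_1$ changes sign between the first positive zeros of $J_0$ and of $J_1$. Let $k$ be a zero in this interval. In polar coordinates set $\Psi=h(\rho)\cos\vartheta$, where
\[
h=\frac{J_1(k\rho)}{J_1(k)}-\frac{I_1(k\rho)}{I_1(k)}\quad(\rho\le1),\qquad h=-k^2\rho\log\rho+c\,(\rho-\rho^{-1})\quad(\rho\ge1),
\]
and $c$ makes $h'$ continuous. Then $\Delta\Psi=g(\rho)\cos\vartheta$, with
\[
g=-k^2\Bigl(\frac{J_1(k\rho)}{J_1(k)}+\frac{I_1(k\rho)}{I_1(k)}\Bigr)\quad(\rho\le1),\qquad g=-\frac{2k^2}\rho\quad(\rho\ge1).
\]
By the choice of $k$, $(\rho g)'$ vanishes at $\rho=1$ from both sides. Hence $h\in C^3$ and $\Delta^2\Psi=k^4\Psi1_{B_1}$. As this function is Lipschitz, $\Psi\in W^{5,\infty}_{loc}$.

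The sign of $w'$ follows from $(J_1(x)/x)'=-J_2(x)/x<0$ and $(I_1(x)/x)'>0$ on $(0,k]$. Finally, $Q$ has zero mean, so $\Psi-\mathcal E*Q$ is a biharmonic function of growth $O(|x|\log|x|)$. It is therefore affine. \fin

Let $\mathsf R_\vartheta$ be the rotation by $\vartheta$, and define the area preserving maps
\[
\Sigma_\varphi(X)=(X_1,\,X_2+N\sin(X_1+\varphi)),\qquad\Phi_{\vartheta,\varphi}=\Sigma_\varphi\circ\mathsf R_\vartheta .
\]

\begin{lemma}\label{mix}
There are $N\ge1$ and $\varrho\in C_c^\infty(B_1)$ with the following property. For every $h\in L^2(\RR^2)$ there exist $\vartheta\in[\pi/4,3\pi/4]$ and $\varphi\in[0,2\pi]$ such that
\[
\|(h-\varrho*h)\circ\Phi_{\vartheta,\varphi}^{-1}\|_{-s_0}\le\frac1{4C_0}\|h\|_{-s_0}.
\]
\end{lemma}

\textbf{Proof.} By the expansion $e^{iy\sin x}=\sum_lJ_l(y)e^{ilx}$, the mean over $\varphi$ of $\|f\circ\Sigma_\varphi^{-1}\|_{-s_0}^2$ equals $\int\mathfrak m|\hat f|^2$, where
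\[
\mathfrak m(\eta)=\sum_{l\in\mathbb Z}J_l(N\eta_2)^2\bigl(1+(\eta_1-l)^2+\eta_2^2\bigr)^{-s_0}\le1 .
\]
We have $\sum J_l(y)^2=1$ and $\sum l^2J_l(y)^2=y^2/2$. The indices $|l|>|\eta|/2$ thus have total weight at most $2N^2\eta_2^2/|\eta|^2$, which gives $|\eta|^{2s_0}\mathfrak m(\eta)\le4+2N^2$. Moreover, as $|y|\to\infty$,
\[
\sum_lJ_l(y)^2e^{ilt/y}=\frac1{2\pi}\int_0^{2\pi}e^{iy(\sin(x+t/y)-\sin x)}dx\to\frac1{2\pi}\int_0^{2\pi}e^{it\cos x}dx .
\]
So the law of $l/y$ under the weights $J_l(y)^2$ tends to the law of $\cos x$. By dominated convergence, the mean of $|\eta|^{2s_0}\mathfrak m(\eta)$ over the circle $|\eta|=\lambda$ tends, as $\lambda\to\infty$, to
\[
c_N=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_{|e|=1}\bigl|(e_1-Ne_2\cos x,\,e_2)\bigr|^{-2s_0}de\,dx .
\]
If $\det A=1$, then $\int_{|e|=1}|Ae|^{-2}de=2\pi$. Hence the integrand is bounded in $L^{1/s_0}$ uniformly in $N$. It tends to zero a.e., and therefore $c_N\to0$.

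Given $\epsilon>0$, we can thus fix $N$ and $\lambda_0$ so that the mean of $\mathfrak m(\mathsf R_\vartheta\eta)$ over $\vartheta\in[\pi/4,3\pi/4]$ is at most $\epsilon(1+|\eta|^2)^{-s_0}$ for $|\eta|\ge\lambda_0$. Choose a probability density $\varrho$ so concentrated that $|1-\hat\varrho|^2\le\epsilon(1+\lambda_0^2)^{-s_0}$ for $|\eta|\le\lambda_0$. The mean over $(\vartheta,\varphi)$ of the squared left-hand side is then at most $4\epsilon\|h\|_{-s_0}^2$. We take $\epsilon=(8C_0)^{-2}$. \fin

The next lemma is one stage of the cascade. Let $\mathsf Jx=(x_2,-x_1)$ and
\[
Q_r=Q+\Delta^2\bigl[\chi(x/r)\,(w(0)x_1-\Psi)\bigr].
\]
Note that $\KK Q_r$ is constant on $B_r$, and that $Q_r=Q$ outside $B_{2r}$.

\begin{lemma}\label{step}
There are $r_0>0$ and $N_0$ such that the following holds whenever
\begin{equation}\label{par}
0<r\le r_0,\qquad\mu\ge1,\qquad\exp(-r^{-1/4})\le\delta\le(r/\mu)^{N_0}.
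\end{equation}
There exist $0<L\le C\log^3(1/\delta)$ and a Lipschitz function $q$ on $[0,L]\times\RR^2$ such that each $q(t)$ is supported in $B_2$ and has zero mean, and
\begin{gather*}
q(0)=Q_r+\mu\delta^{-2}Q(\mathsf Jx/\delta),\qquad q(L)=Q,\qquad\|q(t)\|_{-3/2}\le C,\\
\|\partial_tq+(\KK q+b_0)\cdot\nabla q\|_{-\sigma}\le C_\sigma r^\sigma\qquad\text{for a.e. $t$ and all }\sigma\in(0,1/2).
\end{gather*}
\end{lemma}

\textbf{Proof.} The constants below do not depend on $r,\mu,\delta,N_0$. A quantity is called \emph{negligible} if it is at most $(\mu/r)^C\delta^{1/20}$. We take $r_0$ small and choose $N_0$ last, so that each negligible quantity is smaller than any power of $r$ that we need.

\textit{Step 1. The ansatz.} We will choose a smooth path $z(t)\in\overline B_1$ and a smooth function $\mathcal H(t,\xi)$ such that, with $e=\dot z-v(z)$,
\begin{equation}\label{adm}
|e|+|\dot e|\le r^2,\qquad|\nabla^l\mathcal H|+|\partial_t\nabla^l\mathcal H|\le r^3\quad\text{for }|\xi|\le2r,\ 0\le l\le5 .
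\end{equation}
Let $\xi=x-z(t)$, $A(t)=\nabla v(z(t))$, and let $\Pi(t,\xi)$ be the second order Taylor polynomial of $\Psi$ at $z(t)$. Set
\[
\phi(t,\xi)=\chi(\xi/r)\bigl[\Pi-\Psi(z+\xi)-e^\perp\cdot\xi+\mathcal H\bigr],\qquad q(t,x)=Q(x)+\Delta^2\phi(t,\xi)+f(t,\xi),
\]
where $f$ solves
\begin{equation}\label{f}
\partial_tf+\bigl[A\xi+\nabla^\perp(\chi(\xi/r)\mathcal H)+\nabla^\perp(\chi\,\mathcal E*f)\bigr]\cdot\nabla f=0,\qquad f(0)=\mu\delta^{-2}Q(\mathsf J\xi/\delta).
\end{equation}
The Lebesgue norms of $f$ are conserved and $\mathcal E*$ gains four derivatives. Hence the usual iteration on characteristics gives a unique global Lipschitz solution with compact support.

For $|\xi|\le r$ we have $v+\nabla^\perp\phi=\dot z+A\xi+\nabla^\perp\mathcal H$. As long as $f$ is supported in $B_r$, it follows that
\begin{equation}\label{res}
\partial_tq+(\KK q+b_0)\cdot\nabla q=\bigl[\partial_t\Delta^2\phi+(v-\dot z+\nabla^\perp\phi)\cdot\nabla\Delta^2\phi+\nabla^\perp\phi\cdot\nabla Q\bigr]+\KK f\cdot\nabla(Q+\Delta^2\phi),
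\end{equation}
where $\partial_t$ on the right is taken at fixed $\xi$. Taylor's formula gives $|\nabla^l\phi|\le Cr^{3-l}$ for $l\le5$, and $|\partial_t\nabla^l\phi|\le Cr^{3-l}$ for $l\le4$. The bracket is therefore $O(1/r)$ and supported in $|\xi|\le2r$. Its norm in $L^{2/(1+\sigma)}\subset H^{-\sigma}$ is at most $Cr^\sigma$. By \eqref{Kest}, the last term is bounded pointwise by $Cr^{-2}\|f\|_{-3/2}$. Also $\|\Delta^2\phi\|_1\le Cr$. So both estimates of the lemma hold as long as
\begin{equation}\label{need}
\operatorname{supp}f\subset B_r\qquad\text{and}\qquad\|f\|_{-3/2}\text{ is negligible.}
\end{equation}

We call \emph{free flow} the flow of $A\xi+\nabla^\perp(\chi(\xi/r)\mathcal H)$. The first and second derivatives of this field are bounded by $C$. On a time interval of length $O(\log(1/r))$, Gronwall's inequality therefore costs only a factor $r^{-C}$. Together with \eqref{Kest}, \eqref{comp} and a continuity argument, this gives the following statement.

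\smallskip
$(*)$ \emph{Suppose that $\|f\|_{-s_0}$ is negligible at the beginning of such an interval, and that the free flow keeps the support of $f$ in $B_{r/2}$. Then \eqref{need} holds on the interval, and the flow in \eqref{f} differs from the free flow by a negligible amount in $C^1(\RR^2)$.}
\smallskip

\textit{Step 2. Flattening the small dipole.} Take $\mathcal H=0$ and the trajectory $z=z_1=(0,\zeta(t))$ of $v$, where $\dot\zeta=w(\zeta)$ and $\zeta(0)=0$. Then $q(0)$ has the required value, and
\[
A=\operatorname{diag}(\beta,-\beta),\qquad\beta=-w'(\zeta)\ge0,\qquad\lambda(t):=\exp\int_0^t\beta=\frac{w(0)}{w(\zeta(t))}.
\]
Define $t_1$ by $\lambda(t_1)=\delta^{-1/3}$. Since $w'(1)<0$, we have $t_1\le C\log(1/\delta)$ and $1-\zeta(t_1)\le C\delta^{1/3}$.

The function $f$ stays odd in $\xi_2$ and nonnegative for $\xi_2>0$. Consider its impulse $\mathcal P=\int\xi_2f=\int|\xi_2f|$. The kernel of $\KK$ is odd, so $\int f\,\KK f=0$. While $f$ is supported in $B_r$, we get $\dot{\mathcal P}=-\beta\mathcal P$, that is, $\mathcal P=C\mu\delta/\lambda$. This holds however strong the self-interaction of $f$ is. Now $|\hat f(\eta)|\le|\eta|\mathcal P$ and $\|f\|_2=C\mu/\delta$. Splitting the frequencies at $|\eta|^2=\|f\|_2/\mathcal P$, we obtain
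\begin{equation}\label{flat}
\|f\|_{-s}\le C_s\|f\|_2^{1-s/2}\mathcal P^{s/2}\le C_s\,\mu\,\delta^{s-1}\lambda^{-s/2},\qquad0<s<2 .
\end{equation}
In particular $\|f\|_{-3/2}\le C\mu\delta^{1/2}$. By \eqref{Kest}, for $t\le t_1$ the radius of the support is at most
\[
\lambda(t)(\delta+C\mu\delta^{1/2}t)\le C\mu\delta^{1/6}\log(1/\delta),
\]
which is negligible by \eqref{par}. Hence \eqref{need} holds on $[0,t_1]$. Moreover, \eqref{flat} gives $\|f(t_1)\|_{-s_0}\le C\mu\delta^{1/20}$, which is negligible too.

\textit{Step 3. Passing to a closed streamline.} The only zeros of $v$ on the boundary of the half-disc $B_1\cap\{x_1>0\}$ are the nondegenerate saddles $(0,\pm1)$. For small $E>0$, the level set $\{\Psi=E\}$ in this half-disc is a closed orbit. It passes within $C\sqrt E$ of $(0,1)$, and $|v|^2\ge cE$ on it. Its period satisfies
\[
c\log(1/E)\le\mathcal T(E)\le C\log(1/E).
\]
Thus $\mathcal T(r^{N_1})-\mathcal T(r^{12})\ge\log(1/r)$ for a suitable constant $N_1>12$. By the mean value theorem in the variable $\log E$, we can fix
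\[
E\in[r^{N_1},r^{12}]\qquad\text{such that}\qquad\varepsilon:=1/\mathcal T'(E)\quad\text{satisfies}\quad|\varepsilon|\le N_1E .
\]
Let $z_2$ be a trajectory on this orbit with $|z_2(t_1)-(0,1)|\le C\sqrt E$. On $[t_1,t_1+1]$ we pass from $z_1$ to $z_2$ by a smooth convex combination. There $|e|+|\dot e|\le C(\sqrt E+\delta^{1/3})\le r^2$. Afterwards we keep $z=z_2$.

Let $t_2\le t_1+1+\mathcal T(E)$ be the next time at which $z$ crosses $\{x_2=0\}$ near the origin, so that $|v(z(t_2))|\ge c$. We keep $\mathcal H=0$ until $t_2$. By $(*)$, \eqref{need} holds up to $t_2$. By \eqref{comp}, $\|f(t_2)\|_{-s_0}$ is negligible, and so is the radius of the support.

\textit{Step 4. Realization of the maps $\Phi_{\vartheta,\varphi}$.} For $t\ge t_2$ write $\mathbf v=v(z(t))$, and introduce coordinates $X$ by
\[
\xi=r^2\bigl(X_1\mathbf v+\varepsilon X_2\,\mathbf v^\perp/|\mathbf v|^2\bigr).
\]
Their Jacobian is constant. The equation $\dot\xi=A\xi$ has the solution $\mathbf v$ and conserves $\xi\cdot\mathbf v^\perp$. It therefore reads $\dot X_1=\varepsilon\varsigma(t)X_2$, $\dot X_2=0$, with $|\varsigma|\le C|\mathbf v|^{-2}\le C/E$. The flow of $v$ brings each nearby point $x$ back to itself at time $\mathcal T(\Psi(x))$. Differentiating this identity, we find that the integral of $\varsigma$ over a period is $\mathcal T'(E)$. So one revolution acts as
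\[
\mathsf S(X)=(X_1+X_2,X_2).
\]
It also follows that $|\varepsilon|\ge cE/\mathcal T(E)$. Hence the change of coordinates and its inverse have norms at most $r^{-C}$.

A \emph{cycle} consists of two revolutions, and the first cycle starts at $t_2$. In each cycle we use three unit time intervals: the first one of each revolution, and the last one of the second revolution. On them $|\mathbf v|\ge c$. On the $l$-th interval take
\[
\mathcal H=r^4\varepsilon\,a(t)\int_0^{X_1}\mathfrak g_l,\qquad \mathfrak g_1(x)=c_1x,\quad \mathfrak g_2(x)=c_2x,\quad \mathfrak g_3(x)=c_3x+N\sin(x+\varphi),
\]
where $|c_l|\le C$ and $a$ is a translate of a fixed smooth bump of integral $1$, supported in the interval. At other times $\mathcal H=0$. The derivatives of $\mathcal H$ in \eqref{adm} are at most $CEr^{-8}\le r^3$. In $|\xi|\le r$, the free flow is now given by
\begin{equation}\label{ode}
\dot X_1=\varepsilon\varsigma(t)X_2,\qquad\dot X_2=a(t)\,\mathfrak g_l(X_1).
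\end{equation}

Let $\mathsf L_c(X)=(X_1,X_2+cX_1)$. The upper right entry of $\mathsf S\mathsf L_{c_2}\mathsf S$ is $2+c_2$. Two matrices of determinant one with the same nonzero upper right entry differ by left and right factors of the form $\mathsf L_c$. Hence, for $\vartheta\in[\pi/4,3\pi/4]$, there are bounded $c_l$ with
\[
\mathsf L_{c_3}\mathsf S\mathsf L_{c_2}\mathsf S\mathsf L_{c_1}=\mathsf R_\vartheta .
\]

Put $R=r^{-2/3}$. On the three intervals $|\varepsilon\varsigma|\le CE$, and between two consecutive ones $\int\varepsilon\varsigma=1+O(E)$. So the map of \eqref{ode} over a cycle is within $CER$ of $\Phi_{\vartheta,\varphi}$ in $C^1(B_R)$. Trajectories starting in $B_R$ satisfy $|X|\le CR\log(1/r)$ during the cycle, and so $|\xi|\le Cr^2R\log(1/r)\le r/2$.

Suppose that, at the beginning of a cycle, $f$ is supported in $|X|<R$ and $\|f\|_{-s_0}$ is negligible. Then $(*)$ applies. In the coordinates $X$, the true flow over the cycle is
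\begin{equation}\label{true}
\widetilde\Phi=\Xi\circ\Phi_{\vartheta,\varphi},\qquad|\Xi(X)-X|\le1,\quad|\nabla\Xi|\le2\quad\text{on }B_{R-N},
\end{equation}
with $\Xi$ area preserving. The pair $(\vartheta,\varphi)$ is at our disposal.

\textit{Step 5. Mixing.} We perform $n=\lceil\log^2(1/\delta)\rceil$ cycles. By \eqref{par}, $(n+1)(N+2)\le R/2$. After $i$ cycles we decompose $f$, as a function of $X$, into $h_i+g_i$, starting from $h_0=f(t_2)$ and $g_0=0$. For the next cycle we choose $(\vartheta,\varphi)$ by applying Lemma \ref{mix} to $h_i$, and we set
\[
h_{i+1}=(h_i-\varrho*h_i)\circ\widetilde\Phi^{-1},\qquad g_{i+1}=(g_i+\varrho*h_i)\circ\widetilde\Phi^{-1}.
\]
Let $C_\varrho$ be the norm of $\varrho\,*:H^{-s_0}\to L^2$. We claim that $h_i$ and $g_i$ are supported in $|X|\le1+i(N+2)$, and that
\begin{equation}\label{ind}
\|h_i\|_{-s_0}\le2^{-i}\|h_0\|_{-s_0},\qquad\|g_i\|_2\le2C_\varrho(1-2^{-i})\|h_0\|_{-s_0}.
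\end{equation}
By Step 3, this holds for $i=0$, and $\|h_0\|_{-s_0}$ is negligible. If it holds for some $i<n$, then $\|f\|_{-s_0}$ is negligible at that time, with a bound independent of $i$. So \eqref{need} and \eqref{true} are valid for the next cycle. Lemma \ref{mix} and \eqref{comp} then give the claim for $i+1$.

Since $\|h_n\|_2\le\|h_0\|_2+\|g_n\|_2\le\delta^{-2}$, interpolation yields
\[
\|h_n\|_{-\sigma}\le2^{-n\sigma/s_0}\delta^{-2}\le C_\sigma\delta .
\]
As $\|g_n\|_2$ is negligible, after the last cycle we have $\|f\|_{-\sigma}\le C_\sigma r$ in the variable $\xi$.

\textit{Step 6. Removal.} Let $\mathcal H=0$ from now on. On one more unit interval take $f=\theta(t)\tilde f$, where $\theta$ decreases linearly from $1$ to $0$, and $\tilde f$ is transported by the field in \eqref{f} associated with $f$. The argument for $(*)$ still gives \eqref{need}. The only new term in \eqref{res} is $\theta'\tilde f$, whose $H^{-\sigma}$ norm is at most $C_\sigma r$ by \eqref{comp}. On a last unit interval we multiply $\phi$ by such a factor, which preserves the bounds of Step 1. We arrive at $q=Q$ at the time $L=t_2+2n\mathcal T(E)+2\le C\log^3(1/\delta)$. \fin

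\textbf{Proof of Theorem \ref{blow}.} We may assume that $B_{3\rho}\subset\OO$ for some $\rho\le1$.

\textit{Step 1. The cascade.} For a large $j_0$ and $j\ge j_0$, let
\[
M_{j_0}=e^{j_0},\qquad M_{j+1}=M_j^{j^3},\qquad d_j=M_j^{-j},\qquad r_j=M_j^{-j^2}.
\]
Put $\mu_j=M_{j+1}/M_j$ and $\delta_j=d_{j+1}/d_j$. Since $M_j\ge e^j$, we have
\[
\delta_j\le M_{j+1}^{-j}\le(r_j/\mu_j)^{j/2},\qquad\log(1/\delta_j)\le2\log^5M_j .
\]
So \eqref{par} holds if $j_0$ is large. Let $q_j$ and $L_j$ be given by Lemma \ref{step}, and let $F_j=\partial_tq_j+(\KK q_j+b_0)\cdot\nabla q_j$. We may assume that $L_j/M_j\le M_j^{-1/2}$. Define
\[
T_j=\sum_{i\ge j}\frac{L_i}{M_i},\qquad\mathcal R_jg(x)=M_jd_j^{-2}g(\mathsf J^jx/d_j),\qquad S_j=\sum_{j_0\le i<j}\mathcal R_iQ_{r_i},
\]
and
\[
q(t)=S_j+\mathcal R_jq_j\bigl(M_j(t-T_{j+1})\bigr),\qquad T_{j+1}\le t\le T_j .
\]
At $t=T_{j+1}$ both definitions give $S_{j+1}+\mathcal R_{j+1}Q$. Thus $q$ is locally Lipschitz on $(0,T_{j_0}]\times\RR^2$.

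For functions of zero mean supported in $B_2$, the norms of $H^{-3/2}$ and $\dot H^{-3/2}$ are equivalent. By scaling,
\begin{equation}\label{bdd}
\|q(t)\|_{-3/2}\le C\sum_jM_jd_j^{1/2}\le C .
\end{equation}
For such a function $g$, the fields $\KK\mathcal R_jg$ and $M_jd_j\mathsf J^{-j}(\KK g)(\mathsf J^jx/d_j)$ differ by a constant vector. In particular $\KK S_j$ is constant on $B_{3d_j}$, because $3d_j\le r_id_i$ for $i<j$. Hence, for $T_{j+1}<t<T_j$, there is a vector $b(t)$ with
\[
\KK q+b=M_jd_j\,\mathsf J^{-j}(\KK q_j+b_0)(\mathsf J^jx/d_j)\qquad\text{on }B_{3d_j}.
\]
By \eqref{Kest} and \eqref{bdd}, $|b|+|\KK q|\le C$ on $B_1$, with $C$ independent of $j_0$. On the same time interval,
\[
F:=\partial_tq+(\KK q+b)\cdot\nabla q=M_j\mathcal R_jF_j+(\KK q+b)\cdot\nabla S_j .
\]
We have $\|M_j\mathcal R_jF_j\|_{-\sigma}\le C_\sigma M_j^2d_j^{-1}r_j^\sigma$, which is bounded in $j$ for each $\sigma$. Moreover
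\[
\|\nabla S_j\|_\infty\le C\sum_{i<j}M_id_i^{-3}r_i^{-2}\le CM_j^{3/(j-1)} .
\]
Therefore, for all $p<\infty$ and all $\sigma$,
\begin{equation}\label{Fp}
\int_0^{T_{j_0}}\|F\|_{-\sigma}^p\,dt\le C_{\sigma,p}\sum_jM_j^{-1/2+3p/(j-1)}<\infty .
\end{equation}

For $t\le T_{j+1}$ we have $q(t)=\mathcal R_jQ$ on the annulus $d_j/2<|x|<d_j$. Take $\varphi\in C_c^\infty(\{1/2<|x|<1\})$ with $(Q,\varphi)=1$, and let $\varphi_j=\varphi(\mathsf J^jx/d_j)$. Then
\begin{equation}\label{big}
(q(t),\varphi_j)=M_j\quad\text{for }t\le T_{j+1},\qquad\|\nabla\varphi_j\|_2+\|\Delta\varphi_j\|_1\le C .
\end{equation}

\textit{Step 2. Time reversal.} Let $T_*=(1-e^{-\kappa T})/\kappa$. We replace $q(t,x)$ by $q(t,x+\int_0^tb)$, which removes $b$ from the equation. For large $j_0$ we have $T_{j_0}<T_*$, and the support stays in $B_{\rho/2}$. We continue $q$ on $[T_{j_0},T_*]$, linearly in time, to the value $0$. Finally we replace $q(t)$ by $-q(T_*-t)$.

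The result solves \eqref{model} on $[0,T_*)$ with $q(0)=0$ and satisfies \eqref{bdd}. By \eqref{Fp}, its force $F$ belongs to every $L^p(0,T_*;H^{-\sigma})$, and it is bounded on compact subintervals of $[0,T_*)$.

\textit{Step 3. Return to the second grade equations.} Set
\[
u=\nabla^\perp\bigl(\chi(x/\rho)\,\mathcal E*q\bigr),\qquad\omega=\curl u,\qquad\overline F=(\partial_t+u\cdot\nabla)\Delta\omega,\qquad g=(\partial_t+u\cdot\nabla)\omega .
\]
By \eqref{Kest}, $u$ is bounded in $W^{1,4}$. On $B_\rho$ we have $u=\KK q$, $\Delta\omega=q$ and $\overline F=F$. Since $\Delta u\cdot\nabla\omega=0$,
\begin{equation}\label{id}
u\cdot\nabla\Delta\omega=\Delta\dv(u\omega)-2\sum_{i,l}\partial_i\partial_l(\omega\,\partial_iu_l).
\end{equation}
So $\partial_tq$, which is supported in $B_{\rho/2}$, satisfies $\|\partial_tq\|_{-3}\le C(1+\|F\|_{-\sigma})$. For $|x|\ge3\rho/4$, each space derivative of $u$ is therefore bounded, and each space derivative of $\partial_tu$ is bounded by $C(1+\|F\|_{-\sigma})$. It follows that $\overline F\in L^p(0,T_*;H^{-\sigma})$. Next, $g$ is supported in $B_{2\rho}$, so \eqref{id} gives
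\[
\|g\|_2\le C\|\Delta g\|_{-2}\le C\bigl(\|\overline F\|_{-\sigma}+\|\nabla u\|_4^2\bigr).
\]

With $t'=(1-e^{-\kappa t})/\kappa$, we define on $[0,T)$
\[
Y(t)=e^{-\kappa t}u(t'),\qquad U(t)=\nabla^\perp\Delta^{-1}\bigl[e^{-2\kappa t}(g-\alpha\overline F)(t')-\kappa\curl Y(t)\bigr],
\]
where $\Delta^{-1}$ is the inverse Dirichlet Laplacian of $\OO$. The force $U$ has the stated regularity. The function $q(Y)=e^{-\kappa t}(\omega-\alpha\Delta\omega)(t')$ satisfies \eqref{vort} with $G=0$. As $\OO$ is simply connected and $Y$ vanishes near $\Gamma$, the field $Y$ solves \eqref{eq}-\eqref{bc} with $Y_0=0$.

Integrating by parts in \eqref{big}, with $\varphi_j$ translated as in Step 2, we obtain
\[
\min\bigl(\|\nabla\omega(t')\|_2,\|\omega(t')\|_\infty\bigr)\ge cM_j\qquad\text{for }0<T_*-t'\le T_{j+1}.
\]
This proves the blow-up. Finally, by the last assertion of Lemma \ref{nl} and Gronwall's inequality, a solution in $L^\infty(0,T;W)$ would coincide with $Y$ on $[0,T)$, which is impossible. \fin

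\begin{thebibliography}{99}\small

\bibitem{BFP} J. Bedrossian, P. Flynn, S. Punshon-Smith, Negative regularity mixing for random volume preserving diffeomorphisms, arXiv:2410.19251.

\bibitem{BCK} E. Bru\`e, M. Colombo, A. Kumar, Flexibility of two-dimensional Euler flows with integrable vorticity, preprint, 2024.

\bibitem{BI} A. V. Busuioc, D. Iftimie, Weak solutions for the $\alpha$-Euler equations and convergence to Euler, arXiv:1611.05300.

\bibitem{BILN} A. V. Busuioc, D. Iftimie, M. C. Lopes Filho, H. J. Nussenzveig Lopes, The limit $\alpha\to0$ of the $\alpha$-Euler equations in the half plane with no-slip boundary conditions and vortex sheet initial data, arXiv:2002.09879.

\bibitem{BR} A. V. Busuioc, T. S. Ratiu, The second grade fluid and averaged Euler equations with Navier-slip boundary conditions, Nonlinearity 16 (2003).

\bibitem{CC} N. Chemetov, F. Cipriano, Well-posedness of stochastic second grade fluids, J. Math. Anal. Appl. 454 (2017); arXiv:1705.00636.

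\bibitem{Ch} B. V. Chirikov, A universal instability of many-dimensional oscillator systems, Phys. Rep. 52 (1979).

\bibitem{CO} D. Cioranescu, E. H. Ouazar, Existence and uniqueness for fluids of second grade, Coll\`ege de France Seminar VI, Pitman, 1984.

\bibitem{CM} D. C\'ordoba, L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.

\bibitem{DD} J. DeWitt, D. Dolgopyat, Conservative coexpanding on average diffeomorphisms, arXiv:2503.06855.

\bibitem{GK} I. Gy\"ongy, N. V. Krylov, On stochastic equations with respect to semimartingales II. It\^o formula in Banach spaces, Stochastics 6 (1982).

\bibitem{OS} M. Oliver, S. Shkoller, The vortex blob method as a second-grade non-Newtonian fluid, Comm. Partial Differential Equations 26 (2001).

\bibitem{PR} M. Paicu, G. Raugel, Dynamics of second grade fluids: the Lagrangian approach, in Recent Trends in Dynamical Systems, Springer, 2013.

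\bibitem{P} R. T. Pierrehumbert, Tracer microstructure in the large-eddy dominated regime, Chaos Solitons Fractals 4 (1994).

\bibitem{RS} P. A. Razafimandimby, M. Sango, Strong solution for a stochastic model of two-dimensional second grade fluids: existence, uniqueness and asymptotic behavior, Nonlinear Anal. 75 (2012).

\bibitem{SZZ} S. Shang, J. Zhai, T. Zhang, Strong solutions for a stochastic model of 2-D second grade fluids driven by L\'evy noise, arXiv:1701.00314.

\bibitem{Y} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).

\end{thebibliography}

\end{document}
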